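\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Exact rates for the Gaussian fluctuations of\\ non-Hermitian matrix ensembles}
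\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
Nourdin and Peccati proved a central limit theorem for the traces of powers of an $N\times N$ matrix whose entries are i.i.d.\ copies of a real variable $X$ with moments of all orders. Their error bound is $O(N^{-1/4})$, for smooth test functions. We find the exact order of the error, uniformly over convex sets, assuming only that $X$ is centered with unit variance. For the traces of degrees $2,\ldots,K$, where $K\geq4$, this order is $E[X^2\min(1,X^2/N)]$, up to constants depending only on $K$. In particular, the rate is $1/N$ if and only if $X$ has a finite fourth moment. Including the trace of degree one adds precisely the Berry--Esseen error of the sum of the diagonal entries. Lattice and sparse distributions are covered, and no logarithmic factor is lost.
\par}

\section{Introduction}

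\subsection{Overview and main results}

In \cite{NP}, Nourdin and Peccati applied the universality principle of \cite{NPR} to the traces of fixed powers of a matrix with i.i.d.\ real entries. Assuming finite moments of all orders, they showed that these traces are asymptotically independent and Gaussian. They also bounded the error by $CN^{-1/4}$ for test functions with three bounded derivatives. The purpose of this paper is to determine the true size of the error, for every law with finite variance and without smoothness of the test functions.

Let $X$ be a real random variable with $E(X)=0$ and $E(X^2)=1$, let $\{X_{ij}\}$ be i.i.d.\ copies of $X$, and set $X_N=\{X_{ij}/\sqrt N: i,j=1,\ldots,N\}$. The traces need not be integrable, so we normalize them with explicit constants:
\[
W_k=\frac{\Tr(X_N^k)-m_k}{\sqrt k},\qquad
m_k=\begin{cases}
1&\text{if $k$ is even},\\
N^{-1/2}E[X^3\1_{\{|X|\leq\sqrt N\}}]&\text{if $k=3$},\\
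0&\text{otherwise}.
\end{cases}
\]
Given $K\geq2$ and independent $\mathscr N(0,1)$ variables $Z_k$, write
\[
\bW=(W_1,\ldots,W_K),\qquad \bW'=(W_2,\ldots,W_K),
\]
and define $\bZ,\bZ'$ in the same way. The {\sl convex distance} between two random vectors is
\[
d_c(Y,Y')=\sup\big\{|P(Y\in\cC)-P(Y'\in\cC)|:\ \cC\text{ Borel and convex}\big\}.
\]
Our results involve the two quantities
\[
\delta_N=E\big[X^2\min(1,X^2/N)\big],\qquad
\kappa_N=d_c\Big(N^{-1/2}\sum_{i=1}^NX_{ii},\,Z_1\Big).
\]
For a fixed law, both tend to zero. The second is the error in the classical central limit theorem (CLT).

\begin{theorem}\label{Main}
Fix $K\geq2$. There exist $c,C>0$, depending only on $K$, such that the following holds for every $N\geq2$ and every centered $X$ with unit variance.
\begin{itemize}
\item[\rm(i)] $d_c(\bW',\bZ')\leq C\,\delta_N$.
\item[\rm(ii)] $d_c(\bW,\bZ)\leq C\,(\delta_N+\kappa_N)$.
\item[\rm(iii)] If $K\geq4$ and $\delta_N\leq c$, both bounds can be reversed:
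\[
d_c(\bW',\bZ')\geq c\,\delta_N,\qquad d_c(\bW,\bZ)\geq c\,(\delta_N+\kappa_N).
\]
\end{itemize}
\end{theorem}

In particular, the two distances are at most $CE(X^4)/N$ and $CE|X|^3/\sqrt N$, respectively. One also obtains necessary and sufficient conditions for each polynomial rate.

\begin{corollary}\label{iff}
Fix $K\geq4$ and the law of $X$. Then $d_c(\bW',\bZ')=O(N^{-1})$ if and only if $E(X^4)<\infty$. For $0<\alpha<1$, one has $d_c(\bW',\bZ')=O(N^{-\alpha})$ if and only if $P(|X|>u)=O(u^{-2-2\alpha})$ as $u\to\infty$.
\end{corollary}

The next statement uses the assumptions and the normalization of \cite[Theorem 1.1]{NP}. We denote by $d_W$ the Wasserstein distance, whose test functions are the $1$-Lipschitz ones.

\begin{corollary}\label{std}
Assume that $X$ has moments of all orders, and fix $1\leq k_1<\cdots<k_m$. Consider the vector with components
\[
\frac{\Tr(X_N^{k_j})-E[\Tr(X_N^{k_j})]}{\sqrt{\Var(\Tr(X_N^{k_j}))}},\qquad j=1,\ldots,m.
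\]
Its distance to a standard Gaussian vector, in both $d_c$ and $d_W$, is $O(N^{-1})$ if $k_1\geq2$, and $O(N^{-1/2})$ if $k_1=1$. When $P(X=\pm1)=1/2$, these orders are attained for $k_1=2$ and $k_1=1$, respectively.
\end{corollary}

\begin{remark}{\rm
\begin{enumerate}
\item The law of $X$ may depend on $N$. For instance, let $X$ equal $\pm p^{-1/2}$ with probability $p/2$ each, and $0$ otherwise, where $Np\geq1$. Then $\delta_N=1/(Np)$ is the inverse of the mean degree of the underlying sparse digraph.
\item The proof gives more than (i). Conditionally on the diagonal, and after adding a noise of size $\delta_N$, the approximation holds in total variation; see (\ref{TV}).
\item Part (iii) refers to the above normalization, and it needs some restriction on $K$. For Gaussian entries, $W_2$ has exactly mean $0$ and variance $1$, and its higher cumulants are $O(N^{-2})$.
\item Throughout, $K$ is fixed and the entries are real. We do not track the dependence of the constants on $K$.
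\end{enumerate}}
\end{remark}

\subsection{Discussion}

We now situate Theorem \ref{Main} with respect to earlier work.

\medskip
{\bf 1.} To our knowledge, the bound $N^{-1/4}$ of \cite{NP} was the best explicit rate available for vectors of traces with general, possibly discrete, entries. It holds as soon as $E|X|^{2K}<\infty$. Chatterjee \cite{Ch} obtained total variation bounds for a single linear statistic, when the entries are smooth functions of Gaussian variables.

\medskip
{\bf 2.} Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada \cite{BCG} proved that the reciprocal characteristic polynomial of $X_N$ converges in law under a second moment assumption. This implies the convergence of $\bW$ to $\bZ$, with no rate. Theorem \ref{Main} gives the exact rate under the same assumption.

\medskip
{\bf 3.} CLTs for more general linear statistics of non-Hermitian matrices are due to Rider and Silverstein \cite{RS} and O'Rourke and Renfrew \cite{OR} for analytic functions, and to Cipolloni, Erd\H os and Schr\"oder \cite{CES1,CES2} for functions with $2+\epsilon$ derivatives. These works enlarge the class of statistics, a question we do not address, and they do not identify the order of the error.

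\medskip
{\bf 4.} The closest quantitative result concerns Wigner matrices with moments of all orders. For one linear statistic of class $C^5$, Bao and He \cite{BH} proved the rates $N^{-1/2+\epsilon}$ and $N^{-1+\epsilon}$ in the Kolmogorov distance, with nearly matching lower bounds. They also identified the diagonal as the cause of the slower rate. The same dichotomy appears in parts (i) and (ii) above. For sums of i.i.d.\ variables, two-sided estimates in terms of truncated moments are classical; see Hall \cite{Hall}.

\medskip
{\bf 5.} Our proof borrows several ideas.
\begin{itemize}
\item[-] We bound characteristic functions by freezing most variables and expanding the nonlinear part. This comes from the work of Berkowitz \cite{Be} and of Sah and Sawhney \cite{SS} on subgraph counts. The resulting Proposition \ref{tool} plays the role of integration by parts in Malliavin calculus \cite{Nu}.
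\item[-] The symmetry argument that removes third order terms in Stein's method is the one used by Fang and Koike \cite{FK}.
\item[-] The multilinearity of the determinant was used in \cite{BCG} to truncate the entries.
\end{itemize}

\subsection{Proof of Theorem \ref{Main}: the strategy}

Outside an event of probability $O(\delta_N)$, we write $X_N=y+w$. The matrix $y$ has bounded entries, and $w$ is conditionally centered given $y$. We realize each off-diagonal entry of $y$ by choosing between two independent samples with a random sign. The traces then become polynomials of bounded degree in the signs, and hypercontractivity applies whatever the law of $X$. The upper bounds are proved in two steps.

\medskip\noindent
{\bf I.} In Section \ref{S3} we treat $y$. Combinatorial estimates show that the error terms in Stein's method are $O(\delta_N)$ in $L^2$. They also show that the traces are non-degenerate functions of the signs, with probability $1-O(\delta_N)$.

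\medskip\noindent
{\bf II.} In Section \ref{S4} we add $w$. It changes the traces by a polynomial in a vector $V$ that is conditionally centered and satisfies $E|V|^2=O(\delta_N)$. Its effect is therefore of second order.

\medskip
Both steps produce derivatives of a test function that is smooth only at scale $\delta_N$. Section \ref{S2} provides the tool that removes these derivatives at no cost. The lower bounds are proved in Section \ref{Slow}, by examining the traces of degrees two and four.

\section{Main tool: smoothing by random signs}\label{S2}

Let $\e=(\e_e)$ be a finite family of independent uniform signs. We write $E_\e$, $\Var_\e$ and $\|\cdot\|_{q,\e}$ for the corresponding expectation, variance and $L^q$ norm. If $P^e$ denotes the function $P$ evaluated after flipping $\e_e$, we set
\[
D_eP=\tfrac12(P-P^e),\qquad |DP|^2=\sum_e|D_eP|^2 .
\]
We shall use the following standard facts freely (see \cite[Chapters 2 and 9]{OD}). If $P$ is a polynomial of degree at most $\ell$, with values in a Euclidean space, then for $1\leq q<\infty$
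\begin{equation}\label{hyper}
\|P\|_{q,\e}\leq C(q,\ell)\,\|P\|_{1,\e},\qquad
\Var_\e P\leq E_\e|DP|^2\leq \ell\,\Var_\e P .
\end{equation}

Let $\mathscr B(\tau)$ be the class of bounded continuous functions on $\R^n$ whose Fourier transform is supported in $\{|t|\leq\tau\}$. Fix a smooth radial function $\theta$, equal to $1$ on $\{|t|\leq2\}$ and to $0$ on $\{|t|\geq3\}$. Let $\Theta_\tau$ be the convolution operator with Fourier multiplier $\theta(\cdot/\tau)$. Then $\Theta_\tau h=h$ on $\mathscr B(\tau)$, and $\|\partial^\alpha\Theta_\tau h\|_\infty\leq C_\alpha\tau^{|\alpha|}\|h\|_\infty$ for every bounded $h$.

\begin{prop}\label{tool}
Let $P,G,U$ be polynomials in $\e$ of degree at most $\ell$, with values in $\R^n$, $\R^2$ and $\R$ respectively, such that $\Var_\e P+\Var_\e G\leq A$. Let $\chi:\R^2\to\R$ be smooth and bounded, with bounded derivatives of all orders. Let $\tau\geq1$, and assume that, at every $\e$ for which $\chi(G)\neq0$,
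\begin{equation}\label{H}
\sum_e\sin^2(t\cdot D_eP)\geq|t|^2/16\qquad\text{for all }|t|\leq3\tau .
\end{equation}
Then the following bounds hold, with constants depending only on $n,\ell,A,\chi$ and $M$.
\begin{itemize}
\item[\rm(a)] For every integer $M\geq1$ and every $|t|\leq3\tau$,
\[
|E_\e[U\chi(G)e^{it\cdot P}]|\leq C\|U\|_{2,\e}(1+|t|)^{-M}.
\]
\item[\rm(b)] For $h\in\mathscr B(\tau)$ and $|\alpha|\leq2$,
\[
|E_\e[U\chi(G)\,\partial^\alpha h(P)]|\leq C\|U\|_{2,\e}\|h\|_\infty .
\]
\item[\rm(c)] If $1\leq\tau_0\leq\tau$ and the Fourier transform of $h\in\mathscr B(\tau)$ vanishes on $\{|t|<2\tau_0\}$, then
\[
|E_\e[U\chi(G)h(P)]|\leq C\tau_0^{-4}\|U\|_{2,\e}\|h\|_\infty .
\]
\end{itemize}
\end{prop}

\noindent{\it Proof}. We may assume $\|U\|_{2,\e}=1$. For (a), we may also assume $|t|\geq1$.

\smallskip\noindent{\it Step 1: freezing most signs}.
Let $B$ be a random set containing each index independently with probability $p=|t|^{-3/2}$. Write $P=P_0+L+Q$, where the three terms collect the multilinear monomials having zero, one, and at least two variables in $B$. Thus $L=\sum_{e\in B}a_e\e_e$, where $P_0$ and the $a_e$ depend only on the signs outside $B$. Similarly, write $G=G'+G''$, where $G''$ collects the monomials meeting $B$.

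The averages over $B$ of $\|Q\|_{2,\e}^2$ and $\|G''\|^2_{2,\e}$ are at most $\ell^2Ap^2$ and $\ell Ap$. By Markov's inequality and (\ref{hyper}), with probability at least $1/2$ the set $B$ is such that, for all $q$,
\begin{equation}\label{goodB}
|t|\,\|Q\|_{q,\e}+|t|\,\big\||DQ|\big\|_{q,\e}+\|G''\|_{q,\e}\leq C_q|t|^{-1/2}.
\end{equation}
Fix such a set, and let $E_B$ denote integration over the signs in $B$.

\smallskip\noindent{\it Step 2: expansion}.
Put $Y=U\chi(G)e^{it\cdot Q}$. Expand $e^{iu}\chi(G'+v)$ around $(u,v)=0$ to order $2M-1$, and evaluate at $(t\cdot Q,G'')$. This gives $Y=Y_1+Y_2$. Here $Y_1$ has degree at most $r=2M\ell$ in the signs of $B$, and $\|Y_2\|_{2,\e}\leq C|t|^{-M}$ by (\ref{goodB}). If $\Pi$ is the orthogonal projection on the polynomials of degree at most $r$ in these signs, then
\[
E_B[Ye^{it\cdot L}]=E_B[Y\,\Pi e^{it\cdot L}]+E_B[Y_2\,(1-\Pi)e^{it\cdot L}].
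\]
Since $e^{it\cdot L}=\prod_{e\in B}(\cos(t\cdot a_e)+i\e_e\sin(t\cdot a_e))$, weighting the monomials of degree $j$ by $2^{r-j}$ yields
\[
E_B|\Pi e^{it\cdot L}|^2\leq2^r\prod_{e\in B}\big(1-\tfrac12\sin^2(t\cdot a_e)\big)
\leq2^r\exp\Big(-\frac12\sum_{e\in B}\sin^2(t\cdot a_e)\Big).
\]
For $e\in B$ we have $D_eP=a_e\e_e+D_eQ$, so that
\[
\sin^2(t\cdot a_e)\geq\tfrac12\sin^2(t\cdot D_eP)-|t|^2|D_eQ|^2 .
\]
By (\ref{goodB}), the event $\{|t||DQ|>1\}$ has probability $O(|t|^{-4M})$. The Cauchy--Schwarz inequality therefore gives
\[
|E_\e[U\chi(G)e^{it\cdot P}]|^2\leq C|t|^{-2M}
+CE_\e\Big[U^2\chi(G)^2\exp\Big(-\frac14\sum_{e\in B}\sin^2(t\cdot D_eP)\Big)\Big].
\]

\smallskip\noindent{\it Step 3: averaging}.
The left-hand side does not depend on $B$. We may thus average the right-hand side over all $B$, losing a factor $2$. For $s_e\in[0,1]$, the average of $\exp(-\frac14\sum_{e\in B}s_e)$ is
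\[
\prod_e\big(1-p(1-e^{-s_e/4})\big)\leq\exp\Big(-\frac p5\sum_es_e\Big).
\]
By (\ref{H}), this is at most $\exp(-|t|^{1/2}/80)$ wherever $\chi(G)\neq0$. This proves (a).

\smallskip
For (b) and (c), translate $h$ so that $E_\e P=0$, and let $\phi(t)=E_\e[U\chi(G)e^{it\cdot P}]$. Applying (a) to the weights $UP^\beta$ shows that the derivatives of $\phi$ of order at most $n$ decay like $(1+|t|)^{-M}$ on $\{|t|\leq3\tau\}$. Since $h=\Theta_\tau h$, the expectation in (b) equals $\int h\rho$, where $\rho$ has Fourier transform $(it)^\alpha\theta(t/\tau)\phi(t)$. We conclude by the inequality $\|\rho\|_{L^1}\leq C\sum_{|\beta|\leq n}\|\partial^\beta\hat\rho\|_{L^2}$. For (c), use $h=\Theta_\tau h-\Theta_{\tau_0/2}h$ instead. The corresponding multiplier has bounded derivatives and vanishes on $\{|t|\leq\tau_0\}$.
\fin

\section{Gaussian fluctuations of the truncated traces}\label{S3}

From now on, $c$ and $C$ depend only on $K$, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. We write $x=X/\sqrt N$, $x_{ij}=X_{ij}/\sqrt N$ and
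\[
\delta=\delta_N=\nu+b,\qquad\text{where}\quad \nu=NE[x^4;|x|\leq1],\quad b=NE[x^2;|x|>1].
\]
Since $E[X^2;X^2>1/2]\geq1/2$, we have $1/N\leq4\delta$. We may and do assume that $\delta$ is smaller than a suitable constant depending on $K$. The letter $e$ stands for an off-diagonal position.

\subsection{Truncation}

Let $p=P(|x|>1)\leq b/N$, and let $\xi$ have the law of $x$ given $|x|\leq1$. For each $e$, take two independent copies $\xi_e^+,\xi_e^-$ of $\xi$ and an independent uniform sign $\e_e$. Put $\xi_e=\xi_e^{\e_e}$. We realize $x_e$ as follows: independently of the above, it equals $\xi_e$ with probability $1-p$, and otherwise it is a fresh sample of $x$ given $|x|>1$. Set
\[
y_e=E[x_e\,|\,\xi_e]=(1-p)(\xi_e-E\xi),\qquad w_e=x_e-y_e .
\]
Then
\begin{equation}\label{w}
E[w_e\,|\,\xi_e]=0,\qquad E[w_e^2\,|\,\xi_e]\leq E[(x_e-\xi_e)^2\,|\,\xi_e]\leq4b/N,
\end{equation}
and in particular $NE(y_e^2)=1+O(b)$.

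On the diagonal, let $\mu=E[x;|x|\leq1]$, so that $|\mu|\leq b/N$. Let $d_i=-{\rm sign}(\mu)$ with probability $|\mu|/(1+|\mu|)$, independently of the rest, and let $d_i=x_{ii}\1_{\{|x_{ii}|\leq1\}}$ otherwise. Then
\begin{equation}\label{d}
E(d_i)=0,\qquad P(d_i\neq x_{ii})\leq2b/N,\qquad NE(d_i^r)=NE[x^r;|x|\leq1]+O(b).
\end{equation}
Write $\bd=(d_1,\ldots,d_N)$, $y_{ii}=d_i$ and $w_{ii}=0$. The matrices $y$ and $w$ satisfy
\begin{equation}\label{couple}
P(X_N\neq y+w)\leq2b .
\end{equation}
The symbol $E_\e$ now means that all the ingredients of this construction, except the signs, are held fixed. Each entry of $y$ and $w$ is then an affine function of its own sign.

We also need a matrix $\hat y$ truncated at the lower level $L=a\sqrt\delta\leq1$, where $a\geq1$ is a constant to be chosen later. Let $\hat y_{ii}=0$, and let $\hat y_e$ be the centered version of $\xi_e\1_{\{|\xi_e|\leq L\}}$. Since $NE[\xi^2;|\xi|>L]\leq NE(\xi^4)/L^2$, we have
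\begin{equation}\label{yhat}
NE(y_e-\hat y_e)^2\leq C(a^{-2}+\delta).
\end{equation}
Every entry $u$ of $y$ or $\hat y$ is centered and bounded by $2$. With constants independent of $a$, it satisfies
\begin{equation}\label{mom}
NE|u|^2\leq C,\qquad NE|u|^3\leq C\sqrt\delta,\qquad NE|u|^4\leq C\delta .
\end{equation}

Let $\bar m_k=1$ for even $k\geq4$, and $\bar m_k=0$ otherwise. For a matrix $u$ and $k=2,\ldots,K$, define
\[
F_k(u)=\frac1{\sqrt k}\Big(\Tr(u^k)-\sum_iu_{ii}^k-\bar m_k\Big),\qquad
R_k=\frac1{\sqrt k}\Big(\sum_id_i^k+\bar m_k-m_k\Big).
\]
We abbreviate $F=F(y)$ and $\hat F=F(\hat y)$. On the event $\{X_N=y+w\}$ we have $\bW'=F(y+w)+R$. By (\ref{d}) and (\ref{mom}),
\begin{equation}\label{R}
|E(R)|+E|R|^2\leq C\delta .
\end{equation}

Up to an additive constant, $\sqrt k\,F_k$ is a sum of monomials, indexed by the closed walks of length $k$ that visit at least two vertices. In each monomial, split every off-diagonal factor $y_e^r$ into its mean and its centered part, and expand. The terms with no centered factor, together with the constant, add up to $\bar F=E[F\,|\,\bd]$. Let $\tilde F$ be the sum of the other terms, each divided by its number of centered factors.

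Let $g$ be a bounded function of $(\xi_e)_e$ and $\bd$. If a term $T$ has a centered factor at $e$, then $E[Tg]=2E[D_eT\,D_eg]$; otherwise $D_eT=0$. Hence
\begin{equation}\label{cov}
E[(F_k-\bar F_k)g]=2\sum_eE[D_e\tilde F_k\,D_eg].
\end{equation}
We set $\Gamma_{kl}=2\sum_eD_e\tilde F_k\,D_eF_l$.

\subsection{Combinatorial bounds}

Attach to each position of the matrix its data: $\omega_e=(\xi_e^+,\xi_e^-,\e_e)$ and $\omega_{ii}=d_i$. Let $H$ be a strongly connected directed graph of bounded size, with loops allowed and no repeated edges. Given a function $\varphi_f$ for each edge $f$, we define the {\sl graph sum}
\[
S=\sum_\iota\prod_f\varphi_f(\omega_{\iota(f)}),
\]
where $\iota$ runs over the injections of the vertex set of $H$ into $\{1,\ldots,N\}$. Write $\mu_f=N|E\varphi_f|$ and $\eta_f=NE\varphi_f^2$. For a set $\cE$ of edges, let $v(\cE)$ be the number of vertices that it touches, and let $\ex(\cE)=|\cE|-v(\cE)$. We identify $H$ with its edge set. Note that $\ex(H)\geq0$, with equality only for a cycle.

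\begin{lemma}\label{graph}
One has $|E(S)|\leq N^{-\ex(H)}\prod_f\mu_f$ and
\begin{equation}\label{var}
\Var S\leq C\sum_{\emptyset\neq\cE\subset H}N^{\ex(\cE)-2\ex(H)}\prod_{f\in\cE}\eta_f\prod_{f\notin\cE}\mu_f^2 .
\end{equation}
Moreover, $\ex(\cE)\leq\ex(H)-1$ whenever $\emptyset\neq\cE\neq H$.
\end{lemma}

\noindent{\it Proof}. The first bound is immediate. For the second, split each $\varphi_f$ into its mean and its centered part, and let $\cE$ be the set of edges carrying a centered part. Summing over the vertices not touched by $\cE$ gives a deterministic factor bounded by $N^{v(H)-v(\cE)}\prod_{f\notin\cE}(\mu_f/N)$. There remain at most $N^{v(\cE)}$ terms. Each has second moment at most $\prod_{f\in\cE}(\eta_f/N)$, and is orthogonal to all but a bounded number of the others. This gives (\ref{var}).

Finally, let $\emptyset\neq\cE\neq H$. Each vertex not touched by $\cE$ has an outgoing edge, which is not in $\cE$. By strong connectivity, some further edge outside $\cE$ starts at a vertex touched by $\cE$. Hence $|H|-|\cE|\geq v(H)-v(\cE)+1$.
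\fin

\begin{lemma}\label{est}
For $u,u'\in\{y,\hat y\}$ and $2\leq k,l\leq K$, with constants independent of $a$,
\begin{align}
&\Big\|\sum_eD_eF_k(u)\,D_eF_l(u')-\frac k2\big(NE[u_{12}u'_{12}]\big)^k\1_{\{k=l\}}\Big\|_2\leq C\delta,\label{gram}\\
&\|\Gamma_{kl}-\1_{\{k=l\}}\|_2+\|\bar F_k\|_2\leq C\delta,\label{gamma}\\
&\sum_eE\big(|D_eF|^4+|D_e\tilde F|^4+|D_e\hat F|^4\big)\leq C\delta^2 .\label{four}
\end{align}
In addition,
\begin{equation}\label{five}
\Var\Big(\sum_e|D_e\hat F|^4\Big)\leq CL^{10}.
\end{equation}
\end{lemma}

\noindent{\it Proof}. Each sum over $e$ is indexed by two or four closed walks, together with a marked edge $e$ common to all of them. Grouping the walks according to the coincidences among their vertices, we get a bounded number of graph sums. In each of them, $H$ is the union of the walks. The same applies to $\bar F_k$, with a single walk. In no case is $H$ a single loop.

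Call {\sl order} of an edge $f$ the total number $n_f$ of its traversals. The function $\varphi_f$ is a bounded linear combination of products of total degree $n_f$. Their factors are entries of $y$ or $\hat y$, possibly with flipped sign, and expectations of powers of such entries. By (\ref{mom}) and H\"older's inequality:
\begin{itemize}
\item[-] $\mu_f=0$ and $\eta_f\leq C$ if $n_f=1$;
\item[-] $\eta_f\leq C\delta$ if $n_f\geq2$;
\item[-] $\mu_f$ is at most $C$, $C\sqrt\delta$ or $C\delta$, according as $n_f=2$, $n_f=3$ or $n_f\geq4$.
\end{itemize}
Recalling that $1/N\leq4\delta$, we deduce two facts from Lemma \ref{graph}.
\begin{itemize}
\item[(A)] If $\ex(H)\geq1$ and some edge has order at least $2$, then $|E(S)|\leq C/N$ and $\Var S\leq C(\delta/N+N^{-2})$. Hence $\|S\|_2\leq C\delta$.
\item[(B)] If $H$ is a cycle, it has at least two edges, all of the same order. If this order is at least $2$, then $\Var S\leq C(\delta^2+\delta/N)\leq C\delta^2$. If it is at least $3$, then also $|E(S)|\leq C\delta$.
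\end{itemize}

In (\ref{gram}), the marked edge has order at least $2$. Up to $O(\delta)$ in $L^2$, we are thus left with the expectation of the terms in which both walks run once around the same cycle. This forces $k=l$. There are $N(N-1)\cdots(N-k+1)$ choices for the first walk, $k$ for the second, and $k$ for the marked edge. Each choice contributes $\frac1{2k}(E[u_{12}u'_{12}])^k$. This proves (\ref{gram}). The same computation applies to $\Gamma_{kl}$, because $\tilde F_k$ gives these walks the additional weight $1/k$.

For $\bar F_k$, a walk contributes only if all its off-diagonal edges have order at least $2$. By (A) and (B), only cycles traversed exactly twice matter. They occur when $k=2j\geq4$, and their total is $N(N-1)\cdots(N-j+1)(Ey_{12}^2)^j=1+O(\delta)$. This cancels $\bar m_k$ up to $O(\delta)$, and proves (\ref{gamma}).

In (\ref{four}), the marked edge has order at least $4$. The expectation is then $O(\delta^2)$ for a cycle, and $O(\delta/N)$ when $\ex(H)\geq1$.

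It remains to prove (\ref{five}). Since $|\hat y_e|\leq2L$, we have $\eta_f\leq CL^{2n_f-2}$, and $\mu_f\leq CL^{n_f-2}$ for $n_f\geq2$. In (\ref{var}), only the sets $\cE$ containing all the edges of order $1$ contribute. Let $n(z)$ be the number of visits to the vertex $z$, so that $\sum_zn(z)=\sum_fn_f$. As $1/N\leq4L^2$ and $\ex(\cE)\leq2\ex(H)$, the term indexed by $\cE$ is $O(L^s)$, where
\begin{align*}
s&=4\ex(H)-2\ex(\cE)+\sum_{f\in\cE}(2n_f-2)+\sum_{f\notin\cE}(2n_f-4)\\
&=2\sum_z(n(z)-2)+2v(\cE).
\end{align*}
Thus a vertex $z$ contributes $2(n(z)-1)$ to $s$ if it is touched by $\cE$, and $2(n(z)-2)$ otherwise. Vertices with $n(z)=1$ are touched, so all contributions are non-negative. The two ends of the marked edge have $n(z)\geq4$, and contribute at least $8$ together.

Moreover, $\cE$ touches a vertex with $n(z)\geq2$. Otherwise, every edge leaving a touched vertex would have order $1$, and would belong to $\cE$. By strong connectivity, all vertices would be touched, including the ends of the marked edge, which is a contradiction. This vertex adds at least $2$ to the previous count, so $s\geq10$.
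\fin

\subsection{Non-degeneracy}

\begin{lemma}\label{nondeg}
There exist $\tau=c/\delta$ and a polynomial $G_1\geq0$ in $\e$, of bounded degree and with coefficients depending only on $(\xi_e^\pm)_e$ and $\bd$, with the following properties.
\begin{itemize}
\item[\rm(1)] $E(G_1)\leq C\delta$ and $|DF|^2\leq C(1+G_1)$.
\item[\rm(2)] An $\R^{K-1}$-valued function $P$ satisfies {\rm(\ref{H})} at every point where $G_1\leq1$ and $|D(P-F)|\leq1/8$.
\end{itemize}
\end{lemma}

\noindent{\it Proof}. Put
\[
\Sigma=\sum_eD_e\hat F\,(D_e\hat F)^{T},\qquad S_2=|D(F-\hat F)|^2,\qquad S_4=\delta^{-2}\sum_e|D_e\hat F|^4 .
\]
By (\ref{yhat}), each quantity $NE[u_{12}u'_{12}]$ in (\ref{gram}) is close to $1$ when $a$ is large and $\delta$ is small. We can therefore fix $a=a(K)$ so that, for small $\delta$, the eigenvalues of $E(\Sigma)$ lie in $[3/4,K]$ and $E(S_2)\leq1/128$. Also, $E(S_4)\leq C$ by (\ref{four}). Define
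\[
G_1=128^2\big(\|\Sigma-E\Sigma\|_{HS}^2+(S_2-ES_2)^2+(S_4-ES_4)^2\big).
\]
Then (1) follows from (\ref{gram}) and (\ref{five}).

Where $G_1\leq1$, we have $\Sigma\geq\frac12I$, $S_2\leq1/64$ and $S_4\leq C$. Since $\sin^2u\geq u^2-u^4/3$, for $|t|\leq3c/\delta$ and $c$ small we get
\[
\sum_e\sin^2(t\cdot D_e\hat F)\geq\tfrac12|t|^2-C\delta^2|t|^4\geq\tfrac14|t|^2 .
\]
If also $|D(P-F)|\leq1/8$, then $|D(P-\hat F)|\leq1/4$. The triangle inequality in $\ell^2$ now gives (\ref{H}).
\fin

Fix a smooth $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and put
\[
\pi_1=\chi_0(G_1)\1_{\{E_\e G_1\leq1\}} .
\]
By Markov's inequality, $E(1-\pi_1)\leq C\delta$. On $\{E_\e G_1\leq1\}$, both $\Var_\e F$ and $\Var_\e G_1$ are bounded, by (\ref{hyper}). Hence Proposition \ref{tool} applies conditionally, with $P=F$ and with $\pi_1$ in the role of $\chi(G)$.

\subsection{Normal approximation}

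In the sequel, test functions may depend measurably on $\bd$. This dependence is not displayed, and $\bZ$ is independent of everything else.

\begin{prop}\label{stein}
Suppose that, for each value of $\bd$, one has $h\in\mathscr B(\tau)$ and $|h|\leq1$. Then $|E[h(F)-h(\bZ')]|\leq C\delta$. The same bound holds if, instead, $h$ is $1$-Lipschitz for each value of $\bd$.
\end{prop}

\noindent{\it Proof}. {\it Step 1: a Stein identity}. For smooth $f$, the trapezoidal rule gives
\[
D_e[\partial_kf(F)]=\tfrac12\big(\nabla\partial_kf(F)+\nabla\partial_kf(F^e)\big)\cdot D_eF+O\big(\|\nabla^4f\|_\infty|D_eF|^3\big).
\]
Flipping $\e_e$ preserves the joint law, exchanges $F$ and $F^e$, and leaves $D_e\tilde F_k\,D_eF_l$ unchanged. Hence (\ref{cov}) and (\ref{four}) imply
\begin{align}
E[\Delta f(F)-F\cdot\nabla f(F)]={}&-E[\bar F\cdot\nabla f(F)]-\sum_{k,l}E\big[(\Gamma_{kl}-\1_{\{k=l\}})\partial_{kl}f(F)\big]\notag\\
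&+O\big(\delta^2\|\nabla^4f\|_\infty\big).\label{id}
\end{align}
Let $T_sg(v)=E[g(e^{-s}v+\sqrt{1-e^{-2s}}\,\bZ')\,|\,\bd]$ be the Ornstein--Uhlenbeck semigroup. The function
\begin{equation}\label{sol}
f=-\int_0^\infty(T_sg-T_\infty g)\,ds
\end{equation}
solves $\Delta f-v\cdot\nabla f=g-T_\infty g$. Recall that $\partial^\alpha T_sg=e^{-|\alpha|s}T_s\partial^\alpha g$.

\smallskip\noindent{\it Step 2: high frequencies}. Let $h\in\mathscr B(\tau)$ with $|h|\leq1$. Put $\tau_0=\delta^{-1/4}\leq\tau/3$, $g=\Theta_{\tau_0}h$ and $h_1=h-g$. By Proposition \ref{tool}(c),
\[
|E[h_1(F)]|\leq|E[\pi_1h_1(F)]|+CE(1-\pi_1)\leq C\delta .
\]
The Fourier argument proving (c) also gives $|E[h_1(\bZ')]|\leq C\tau_0^{-4}=C\delta$.

\smallskip\noindent{\it Step 3: low frequencies}. Define $f$ by (\ref{sol}). Then $\|\partial^\alpha f\|_\infty\leq C\tau_0^{|\alpha|}$ for $1\leq|\alpha|\leq4$, so the remainder in (\ref{id}) is $O(\delta)$. By (\ref{gamma}), the other terms on the right have the form $E[U\partial^\alpha f(F)]$. Here $1\leq|\alpha|\leq2$, and $U$ is a polynomial in $\e$ of bounded degree with $\|U\|_2\leq C\delta$. First,
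\[
|E[(1-\pi_1)U\partial^\alpha f(F)]|\leq C\delta^{1/2}\,\delta\,\tau_0^2=C\delta .
\]
Next, $T_sg$ belongs to $\mathscr B(\tau)$ and is uniformly bounded. Proposition \ref{tool}(b) thus yields $|E[\pi_1U\partial^\alpha T_sg(F)]|\leq C\delta$ for $s\leq1$. For $s\geq1$ we simply use $\|\partial^\alpha T_sg\|_\infty\leq Ce^{-s}$. Integrating in $s$ proves the first claim.

\smallskip\noindent{\it Step 4: Lipschitz functions}. If $h$ is $1$-Lipschitz, replacing it by $\Theta_{\tau/3}h$ costs $O(\delta)$ in the uniform norm. The function $h_1$ is again bounded, so Step 2 is unchanged. Since $g$ is Lipschitz, $\nabla f$ and $\nabla^2f$ are bounded by a constant, while $\|\nabla^4f\|_\infty\leq C\tau_0^3$. We conclude directly from (\ref{id}) and (\ref{gamma}).
\fin

\section{The remainder: large entries and proof of Theorem \ref{Main}}\label{S4}

\subsection{A determinantal representation}

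Let $\mathscr H$ be the $\sigma$-field generated by the $\xi_e^\pm$, the signs and $\bd$.

\begin{lemma}\label{det}
There exist a polynomial map $J:\R^K\to\R^{K-1}$, depending only on $K$ and vanishing at $0$, and a random vector $V$, polynomial in $\e$ of degree at most $K$, such that
\[
F(y+w)=F+J(V),\qquad E[V\,|\,\mathscr H]=0,\qquad E|V|^2\leq Cb .
\]
\end{lemma}

\noindent{\it Proof}. We work with power series in $z$ modulo $z^{K+1}$. Put $M(z)=\sum_{l=0}^{K-1}z^ly^l$, and define $V=(V_1,\ldots,V_K)$ by
\[
1-\sum_{k=1}^KV_kz^k=\frac{\det(I-z(y+w))}{\det(I-zy)}=\det(I-zM(z)w).
\]
Each $V_k$ has degree at most $k$ in the entries of $y$ and $w$. Taking logarithms, $\Tr((y+w)^k)-\Tr(y^k)$ is $k$ times the coefficient of $z^k$ in $-\log(1-\sum_jV_jz^j)$. Since $w$ has zero diagonal, this defines $J$.

By the Cauchy--Binet formula, $\sum_kV_kz^k$ is a linear combination of products of $r$ distinct entries of $w$, with $1\leq r\leq K$. The coefficient of such a product is $\pm z^r$ times an $r\times r$ minor of $M(z)$, and each minor occurs at most $r!$ times. Given $\mathscr H$, the $w_e$ are independent, so by (\ref{w}) these products are centered and orthogonal. Expanding the minors, we obtain
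\[
E[|V|^2\,|\,\mathscr H]\leq C\sum_{r=1}^K(b\Upsilon)^r,\qquad
\Upsilon=\frac1N\sum_{l=0}^{K-1}\|y^l\|_{HS}^2 .
\]
Now $(N\Upsilon)^r$ is a sum over $r$ pairs of paths, the two paths of a pair having the same endpoints. Their union has at most $r$ components. If it has $j$ distinct edges, it therefore has at most $j+r$ vertices, and the corresponding expectation is $O(N^{-j})$. Hence $E(\Upsilon^r)\leq C$, and the claim follows because $b\leq1$.
\fin

\begin{prop}\label{rem}
Suppose that $h\in\mathscr B(\tau)$ and $|h|\leq1$ for each value of $\bd$. Then $|E[h(F(y+w))-h(F)]|\leq C\delta$.
\end{prop}

\noindent{\it Proof}. Let $G_2=C_0(|V|^2+|DV|^2)$. As $J$ is Lipschitz on bounded sets, we can choose $C_0\geq1$ such that $G_2\leq1$ implies $|D(J(sV))|\leq1/8$ for all $s\in[0,1]$. Put
\[
\sigma^2=E_\e G_2,\qquad \pi_2=\chi_0(G_2)\1_{\{\sigma\leq1\}} .
\]
By (\ref{hyper}) and Lemma \ref{det}, we have $\|V\|_{q,\e}\leq C_q\sigma$, $E(\sigma^2)\leq C\delta$ and $E(1-\pi_2)\leq C\delta$. It is therefore enough to estimate $E[\pi_1\pi_2(h(F+J(V))-h(F))]$. By Taylor's formula,
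\begin{align*}
h(F+J(V))-h(F)={}&\nabla h(F)\cdot J'(0)V\\
&+\sum_{1\leq|\alpha|\leq2}\int_0^1(1-s)\,U_{\alpha,s}\,\partial^\alpha h(F+J(sV))\,ds,
\end{align*}
where $U_{\alpha,s}$ is a polynomial in $V$ with bounded coefficients and no term of degree less than two.

On $\{E_\e G_1\leq1,\ \sigma\leq1\}$, we have $\|U_{\alpha,s}\|_{2,\e}\leq C\sigma^2$. On this event, Lemma \ref{nondeg} shows that Proposition \ref{tool} applies with $P=F+J(sV)$, $G=(G_1,G_2)$ and $\chi(G)=\chi_0(G_1)\chi_0(G_2)$. By part (b), the integrals contribute at most $CE(\sigma^2)\leq C\delta$.

As for the linear term, $\pi_1\nabla h(F)$ is $\mathscr H$-measurable, so $E[\pi_1\nabla h(F)\cdot J'(0)V]=0$. We may thus replace $\pi_2$ by $\pi_2-1$. Write
\[
1-\pi_2=\1_{\{\sigma>1\}}+\1_{\{\sigma\leq1\}}G_2\,\chi_1(G_2),\qquad \chi_1(u)=\frac{1-\chi_0(u)}u ,
\]
and note that $\chi_1$ is smooth with bounded derivatives. We apply Proposition \ref{tool}(b) twice more, with $P=F$.
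\begin{itemize}
\item[-] On $\{\sigma>1\}$, take $G=(G_1,0)$, the cutoff $\chi_0(G_1)$, and the components of $V$ as weights. Their norms are at most $C\sigma\leq C\sigma^2$.
\item[-] On $\{\sigma\leq1\}$, take the cutoff $\chi_0(G_1)\chi_1(G_2)$ and the components of $G_2V$ as weights. Their norms are at most $C\sigma^3\leq C\sigma^2$.
\end{itemize}
Both contributions are $O(E(\sigma^2))=O(\delta)$.
\fin

\subsection{Proof of the upper bounds}

Let $\zeta$ be an independent random vector in $\R^{K-1}$, whose characteristic function is smooth and supported in the unit ball. We use the classical smoothing inequality (see \cite[Sections 3 and 11]{BR}): for every random vector $Y$ independent of $\zeta$,
\begin{equation}\label{smooth}
d_c(Y,\bZ')\leq C\big(d_{TV}(Y+\zeta/\tau,\bZ'+\zeta/\tau)+1/\tau\big).
\end{equation}
If $g$ is measurable and $|g|\leq1$, then $h(v)=E[g(v+\zeta/\tau)\,|\,\bd]$ satisfies the assumptions of Propositions \ref{stein} and \ref{rem}. Take for $g$ the sign of the difference of the two relevant conditional densities. We obtain
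\begin{equation}\label{TV}
E\Big[d_{TV}\Big({\rm Law}\big(F(y+w)+\zeta/\tau\,\big|\,\bd\big),\ {\rm Law}\big(\bZ'+\zeta/\tau\big)\Big)\Big]\leq C\delta .
\end{equation}
Applying (\ref{smooth}) conditionally, we deduce that, for every measurable family of convex sets $\cC(\bd)$,
\begin{equation}\label{cond}
\big|P\big(F(y+w)\in\cC(\bd)\big)-P\big(\bZ'\in\cC(\bd)\big)\big|\leq C\delta .
\end{equation}
Let $\gamma$ be the law of $\bZ'$. Taylor's formula for its density shows that, uniformly in the Borel set $\cC$,
\begin{equation}\label{shift}
\gamma(\cC-r)=\gamma(\cC)+r\cdot\int_\cC z\,\gamma(dz)+O(|r|^2).
\end{equation}
We also record that, for real random variables $Y,Y'$ and $g\in C_c^\infty(\R)$,
\begin{equation}\label{test}
\Big|\int g(t)\big(Ee^{itY}-Ee^{itY'}\big)dt\Big|\leq C_g\,d_c(Y,Y'),
\end{equation}
because the Fourier transform of $g$ has an integrable derivative.

\medskip\noindent{\it Proof of Theorem \ref{Main}-(i)}. By (\ref{couple}) and (\ref{cond}), $P(\bW'\in\cC)=E[\gamma(\cC-R)]+O(\delta)$ for every convex $\cC$. We conclude by (\ref{shift}) and (\ref{R}).
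\fin

\noindent{\it Proof of Theorem \ref{Main}-(ii)}. Let $S=\sum_id_i$, so that $d_c(S,Z_1)\leq\kappa_N+2\delta$. Let $\cC\subset\R^K$ be convex, with sections $\cC_s=\{z:(s,z)\in\cC\}$. The same argument gives
\[
P(\bW\in\cC)=E[g_0(S)]+\sum_{k=2}^KE[R_kg_k(S)]+O(\delta),
\]
where $g_0(s)=\gamma(\cC_s)$ and
\[
g_k(s)=\int_0^\infty\big[\gamma(\cC_s\cap\{z_k>u\})-\gamma(\cC_s\cap\{z_k<-u\})\big]du .
\]
By Pr\'ekopa's theorem \cite{Pr}, the Gaussian measure of the sections of a convex set is a log-concave function of $s$. Its superlevel sets are therefore intervals. It follows that
\[
|E[g_0(S)]-P(\bZ\in\cC)|\leq d_c(S,Z_1).
\]
It also follows that $g_k$ is an integral of indicators of intervals, against a signed measure of total mass at most $2\int_0^\infty P(Z_1>u)\,du$. It remains to prove that, for every interval $I$,
\begin{equation}\label{last}
|E[R_k\1_{\{S\in I\}}]|\leq C(\delta+\kappa_N).
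\end{equation}

Split the indices into two nearly equal halves, and write $S=S'+S''$ accordingly. Let $R'$ be the sum of $d_i^k-E(d_i^k)$ over the first half. By (\ref{R}), and since the halves play the same role, it suffices to bound $E[R'\1_{\{S\in I\}}]$.

By (\ref{mom}) and the Berry--Esseen theorem, $s\mapsto P(s+S''\in I)$ is within $C\sqrt\delta$ of a function $g$ such that $|g|+|g'|+|g''|\leq C$. Since $E|R'|\leq C\sqrt\delta$, we may replace $\1_{\{S\in I\}}$ by $g(S')$ at the cost $O(\delta)$. Expanding $g$ around $S'-d_i$ gives
\[
|E[(d_i^k-Ed_i^k)g(S')]|\leq C|E(d_i^{k+1})|+CE|d_i|^{k+2}.
\]
Summing over $i$, the left-hand side of (\ref{last}) is at most $C(|\nu_3|+\delta)$, where $\nu_3=NE(d_1^3)$. Finally, (\ref{d}) and (\ref{mom}) give, for $|t|\leq1$,
\[
Ee^{itS}=e^{-t^2/2}\big(1-i\nu_3t^3/6\big)+O(\delta).
\]
By (\ref{test}), $|\nu_3|\leq C(\kappa_N+\delta)$. This proves (\ref{last}).
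\fin

\subsection{Proof of the lower bounds}\label{Slow}

\noindent{\it Proof of Theorem \ref{Main}-(iii)}. Since $d_c(\bW,\bZ)$ dominates both $\kappa_N$ and $d_c(\bW',\bZ')$, only the first inequality needs a proof. If it fails for every $c$, there is a sequence of laws and of dimensions along which
\[
\delta\to0,\qquad d_c(W_2,Z_2)+d_c(W_4,Z_4)=o(\delta).
\]
We shall show that $b$, $\nu-3/N$ and $\nu-1/N$ are then all $o(\delta)$. This contradicts $\delta=\nu+b$.

\smallskip\noindent{\it Step 1: the trace of degree two}.
The variable $T=\Tr(X_N^2)-1$ is the sum of $N$ copies of $x^2-1/N$ and of $\binom N2$ copies of $v=2x_{12}x_{21}$, all independent. Since $\min(1,|v|)\leq\min(1,x_{12}^2)+\min(1,x_{21}^2)$, we have
\begin{equation}\label{v}
N^2E[v^2\min(1,|v|)]\leq8\delta .
\end{equation}
For $|t|\leq2$, the quantities
\[
I_1(t)=NE[e^{itx^2}-1-itx^2],\qquad I_2(t)=\tbinom N2E[e^{itv}-1-itv+t^2v^2/2]
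\]
are therefore $O(\delta)$. Expanding the logarithm of each factor of the characteristic function gives
\[
e^{t^2}Ee^{itT}=1+I_1(t)+I_2(t)+\frac{3t^2}{2N}+O(\delta^2).
\]
Let $\psi(u)=\int g(t)e^{itu}dt$, where $g$ is a fixed smooth function supported in $[-2,2]$, and put $\psi^*(u)=\psi(u)-\psi(0)-\psi'(0)u$. By (\ref{test}),
\begin{equation}\label{psi}
NE[\psi^*(x^2)]+\tbinom N2E\big[\psi^*(v)-\tfrac12\psi''(0)v^2\big]-\frac3{2N}\psi''(0)=o(\delta).
\end{equation}

Let $\psi_0$ be the characteristic function of a smooth even probability density supported in $[-1,1]$. Then $1-\psi_0(u)$ is comparable to $\min(1,u^2)$. We make three choices of $\psi$.

First, take $\psi=2\psi_0-\psi_0^2$. Then $\psi''(0)=0$ and $\psi^*=-(1-\psi_0)^2$. Both expectations in (\ref{psi}) have the same sign, so
\begin{equation}\label{eight}
NE[\min(1,x^8)]=o(\delta).
\end{equation}

Next, take $\psi(u)=u\psi_0(u/r)$, with $r\geq1$ fixed. Then $\psi''(0)=0$ and $-\psi^*(u)=u(1-\psi_0(u/r))$. This function is non-negative for $u\geq0$, and at least $cu$ for $u\geq r$. Its modulus is at most $Cu^2\min(1,|u|)/r$. By (\ref{v}) and (\ref{psi}),
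\[
NE[x^2;x^2>r]\leq C\delta/r+o(\delta).
\]
Also, $NE[x^2;1<x^2\leq r]=o(\delta)$ by (\ref{eight}). Since $r$ is arbitrary, $b=o(\delta)$.

Finally, take $\psi=\psi_0$, and note that $\psi_0''(0)\neq0$. By (\ref{eight}), the first term in (\ref{psi}) is $\frac12\psi_0''(0)\nu+o(\delta)$. The second is bounded by
\[
CN^2E[\min(v^2,v^4)]\leq C(\nu^2+b)=o(\delta).
\]
Hence $\nu-3/N=o(\delta)$.

\smallskip\noindent{\it Step 2: the trace of degree four}.
Let $Y=F_4+R_4=(\Tr(y^4)-1)/2$. The only closed walks of length four with no edge of order one are of the form $iiii$ or $ijij$. Thus
\begin{equation}\label{mean}
2E(Y)=NE(d_1^4)+N(N-1)(Ey_{12}^2)^2-1=\nu-1/N+O(b).
\end{equation}

Fix $\lambda\in(0,1]$. The map $u\mapsto\arctan(\lambda(Y+J_4(u)))$ is bounded, and its first two derivatives are bounded on the unit ball, uniformly in $Y$. It thus differs from its first order Taylor polynomial at $0$ by at most $C|u|^2$, for all $u$. By Lemma \ref{det} and (\ref{couple}),
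\[
E[\arctan(\lambda Y)]=E[\arctan(\lambda W_4)]+O(b)=o(\delta),
\]
where the last equality holds because $\arctan$ is odd and of bounded variation.

Now let $g(u)=\arctan(\lambda u)-\lambda u$. We have $|g'(u)|\leq\lambda^2|u|$ and $|g''|+|g^{(4)}|\leq C\lambda^2$. The solution (\ref{sol}) associated with $g(\cdot+R_4)$ therefore satisfies
\[
|f'(u)|\leq C\lambda^2(1+|u|+|R_4|),\qquad |f''|+|f^{(4)}|\leq C\lambda^2 .
\]
Note also that (\ref{cov}) and (\ref{gamma}) imply
\begin{equation}\label{second}
E(F_k^2)=E(\bar F_k^2)+E(\Gamma_{kk})=1+O(\delta).
\end{equation}
Using (\ref{id}) and (\ref{gamma}), and then (\ref{R}) and the oddness of $g$, we get
\[
E[g(Y)]=E[g(Z_4+R_4)]+O(\lambda^2\delta)=O(\lambda^2\delta).
\]
Hence $|E(Y)|\leq C\lambda\delta+o(\delta)$ for every fixed $\lambda$, that is, $E(Y)=o(\delta)$. By (\ref{mean}), $\nu-1/N=o(\delta)$, and the proof is complete.
\fin

\subsection{Proofs of Corollaries \ref{iff} and \ref{std}}

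\noindent{\it Proof of Corollary \ref{iff}}. By Theorem \ref{Main}, $d_c(\bW',\bZ')$ is comparable to $\delta_N$ for large $N$. The first claim follows because $N\delta_N=E[X^2\min(N,X^2)]$ increases to $E(X^4)$. For the second, $\delta_N\geq NP(|X|>\sqrt N)$ shows that the tail condition is necessary. Conversely, integrating the tail bound shows that $\nu$ and $b$ are both $O(N^{-\alpha})$.
\fin

\noindent{\it Proof of Corollary \ref{std}}. In this proof, constants may depend on the law of $X$. We have $\delta=O(1/N)$ and $\kappa_N=O(N^{-1/2})$. For every $q$, the $L^q$ norms of the entries of $X_N-y$ decay faster than any power of $N$. Hence
\[
\|\bW'-F-R\|_2+\|W_1-S\|_2=O(1/N).
\]
By (\ref{R}), (\ref{gamma}) and (\ref{second}), together with $E(F_kR_k)=E(\bar F_kR_k)$, we get $E(W_k)=O(1/N)$ and $\Var W_k=1+O(1/N)$. The vector in the statement is thus obtained from $(W_{k_1},\ldots,W_{k_m})$ by an affine map within $O(1/N)$ of the identity. This changes both distances by $O(1/N)$. The bounds on $d_c$ now follow from Theorem \ref{Main}.

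Let $\varphi$ be $1$-Lipschitz on $\R^K$. Proposition \ref{stein}, applied to $h=\varphi(S,\cdot+R)$, gives
\[
E[\varphi(\bW)]=E[\varphi(S,\bZ'+R)]+O(1/N).
\]
If $\varphi$ does not depend on its first argument, then $r\mapsto E[\varphi(\bZ'+r)]$ has bounded first and second derivatives, and (\ref{R}) yields the error $O(1/N)$. In general, we use $E|R|=O(N^{-1/2})$ and the classical bound $d_W(W_1,Z_1)=O(N^{-1/2})$.

Finally, if $X=\pm1$, then $\Tr(X_N)\in N^{-1/2}\mathbb Z$ and $\Tr(X_N^2)\in1+(2/N)\mathbb Z$. A variable carried by a lattice of span $s\leq1$ is at distance at least $cs$ from $Z_1$. For $d_c$, test with an interval between two consecutive lattice points near $0$. For $d_W$, test with the distance to the lattice.
\fin

\end{document}
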